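\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbf R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}[1]{\noindent{\bf #1}: }
\newcommand{\QED}{\hfill QED.\medskip}

\begin{document}

\title{Geodesics in the space of K\"ahler metrics\\ by a three-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~X.~Chen proved that two K\"ahler potentials on a compact K\"ahler manifold
are joined by a weak geodesic with bounded complex Hessian, and that the space of
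K\"ahler metrics is a metric space. We give a short, elementary proof of both
statements. We work directly with the Perron envelope and show that its second
differences obey a maximum principle. No non-degenerate Monge--Amp\`ere equation
is solved, and no regularity theory for nonlinear elliptic equations is used.
The argument applies over any compact Riemann surface with boundary. It bounds the
full real Hessian up to the boundary, so it also recovers the theorem of Chu,
Tosatti and Weinkove.
\end{abstract}

\section{Introduction to the problem}
\subsection{The geodesic problem and its known solutions}

Let $V$ be a compact K\"ahler manifold. Mabuchi \cite{Ma}, Semmes \cite{Se} and
Donaldson \cite{Do} introduced a Riemannian metric on the space $\cH$ of K\"ahler
potentials in a fixed class. Its geodesics solve a homogeneous complex
Monge--Amp\`ere equation on the product of $V$ with a cylinder. Donaldson asked
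whether any two points are joined by a geodesic, and whether $\cH$ is a metric
space. Chen \cite{Ch} constructed a weak geodesic with bounded mixed second
derivatives, and used it to answer the second question. Chu, Tosatti and Weinkove
\cite{CTW} later bounded all second derivatives. In general the geodesic is not
$C^2$, by Lempert--Vivas \cite{LV} and Darvas--Lempert \cite{DL}.

The proof in \cite{Ch}, and its streamlined forms due to B\l ocki \cite{Bl2} and
Boucksom \cite{Bo}, go through the non-degenerate Dirichlet problem. They need the
Laplacian estimate of Aubin and Yau \cite{Au,Ya}, the boundary estimates of
\cite{CKNS,Gu}, and a gradient estimate, obtained by blowing up or as in
\cite{Bl1}. To close the continuity method they also need $C^{2,\alpha}$ estimates
in the interior and at the boundary. The theorem of \cite{CTW} adds to all this a
delicate estimate for the largest eigenvalue of the real Hessian.

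There is an older and more direct method, due to Walsh \cite{Wa} and
Bedford--Taylor \cite{BT}: compare the Perron envelope with averages of its own
translates. It needs holomorphic automorphisms, and $V$ usually has none. For an
integral class, Berman \cite{Be} found a substitute on the total space of a line
bundle and bounded the real Hessian in the directions of $V$. For general classes,
Berman and Demailly \cite{BD} treated the Laplacian in those directions by
Demailly's regularization and Kiselman's minimum principle; see Di Nezza--Trapani
\cite{DT} for a correction and completion of that method, and He \cite{He} for a
proof by a priori estimates. These papers are the closest to ours. They do not give
the second derivative in the time direction up to the boundary, which is part of
Chen's theorem.

\medskip
\noindent{\bf Main results.} We make the direct method work on every compact
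K\"ahler manifold, in all directions and up to the boundary. Theorem \ref{t:main}
says that the homogeneous Monge--Amp\`ere equation on $V\times\bR$, where $\bR$ is
any compact Riemann surface with boundary, has a solution with Lipschitz first
derivatives. This contains the existence theorem of \cite{Ch} (Theorem 3 in the
arXiv version) and Theorem 1.1 of \cite{CTW}. Theorem \ref{t:metric} says that the
geodesic realizes the infimum of the lengths of paths, and that $\cH$ is a metric
space.

The idea is to replace translations by a supremum over \emph{all} small triples of
points, with a penalty for the failure of one point to be the midpoint of the other
two. To check that this supremum is plurisubharmonic at a point, we only have to
move one extremal triple holomorphically along one small disc. We are free to rotate
and dilate the triple as it moves, and this freedom removes the only bad term.
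Existence and regularity then need only Taylor's formula, Rademacher's theorem, the
Poisson equation on $\bR$ and the first properties of plurisubharmonic functions.

Several ingredients are borrowed. Tripling the variables, with a penalty of the
form (\ref{e:rho}), is the method of Ishii and Lions \cite{IL} for semiconcavity of
viscosity solutions. The exponential weight is that of Aubin and Yau, and its
concave correction is familiar from gradient estimates such as \cite{Bl1}. Letting
the displacement vary with the point is in the spirit of Krylov's quasiderivatives
\cite{Kr}. A sup-convolution also appears in a recent gradient estimate of Chu and
Liu \cite{CL}. Step 1 of our boundary estimate is a finite difference form of the
tangential barrier argument of \cite{CKNS,Gu,Ch}. As far as we know, the resulting
proof is new.

We do not construct the smooth $\epsilon$-approximate geodesics of \cite{Ch}, and
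we do not need them. Nor do we repeat the applications to constant scalar curvature
metrics. Berman and Berndtsson \cite{BB} have since derived these, in every K\"ahler
class, from the existence of geodesics with bounded complex Hessian.

\medskip
\noindent{\bf Organization}: Section 2 fixes notation and normalizes the Dirichlet
problem. Section 3 proves existence and regularity, and is the heart of the paper.
Section 4 treats uniqueness, and Section 5 the distance function.

\section{The space of K\"ahler metrics}
\subsection{The Riemannian metric and its geodesics}

Let $\omega_0$ be a K\"ahler form on $V$, let $n=\dim V$, and put
\[
\cH=\{\varphi\in C^\infty(V):\ \omega_\varphi=\omega_0+\ddb\varphi>0\},\qquad
d\mu_\varphi=\frac{\omega_\varphi^n}{n!},\qquad
\|\chi\|_\varphi^2=\int_V\chi^2\,d\mu_\varphi .
\]
A path $u_t$, $0\le t\le1$, has length $\int_0^1\|\dot u_t\|_{u_t}dt$ and energy
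$\cE(u)=\int_0^1\|\dot u_t\|^2_{u_t}dt$. We write $d(\varphi_0,\varphi_1)$ for the
infimum of the lengths of piecewise smooth paths in $\cH$ from $\varphi_0$ to
$\varphi_1$. The geodesic equation is $Q(u)=0$, where
\[
Q(u)=\frac1{n!}\left(\ddot u\,\omega_{u}^n
-n\,i\partial\dot u\wedge\overline\partial\dot u\wedge\omega_{u}^{n-1}\right)
\]
and $\partial,\overline\partial$ act on $V$. Regard $u$ as a rotation invariant
function on $V\times[0,1]\times S^1$, and give the cylinder a holomorphic coordinate
$w$ with $\re w=t$. Expanding the power on the product gives the formula of Semmes
and Donaldson,
\begin{equation}\label{e:SD}
(\omega_0+\ddb u)^{n+1}=\tfrac{(n+1)!}{4}\,Q(u)\wedge i\,dw\wedge d\overline w .
\end{equation}

\subsection{The Dirichlet problem}

Let $\bR$ be a compact connected Riemann surface with smooth non-empty boundary. Put
$M=V\times\bR$ and $m=n+1$. Let $\varphi_b\in C^\infty(\partial M)$ satisfy
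$\varphi_b(\cdot,w)\in\cH$ for all $w\in\partial\bR$. The problem is
\begin{equation}\label{e:D}
\omega_0+\ddb\varphi\ge0,\quad(\omega_0+\ddb\varphi)^m=0\ \text{ in }M,\qquad
\varphi=\varphi_b\ \text{ on }\partial M .
\end{equation}
We normalize it as in \cite{Ch}. Since $\cH$ is convex and contains $0$, a cut-off
in a collar extends $\varphi_b$ smoothly to $M$ with all its $V$-slices in $\cH$.
Let $\Psi$ be a smooth strictly subharmonic function on $\bR$ which vanishes on
$\partial\bR$. For large $B$, set
\[
\underline\varphi=\varphi_b+B\Psi,\qquad \Omega=\omega_0+\ddb\underline\varphi .
\]
Then $\Omega$ is a K\"ahler form on $M$. With $\varphi=\underline\varphi+v$, problem
(\ref{e:D}) becomes
\[
\Omega+\ddb v\ge0,\quad(\Omega+\ddb v)^m=0\ \text{ in }M,\qquad
v=0\ \text{ on }\partial M .
\]
For the geodesic from $\varphi_0$ to $\varphi_1$ we take
$\underline\varphi=(1-t)\varphi_0+t\varphi_1-Bt(1-t)$.

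\section{Existence of a $C^{1,1}$ solution}

We extend $\Omega$ to a K\"ahler form on a slightly larger open manifold. Fix
finitely many holomorphic charts $(z_1,\dots,z_m)$, in each of which
$\Omega=\ddb\psi$ for a smooth function $\psi$. We choose them so that relatively
compact subcharts still cover $M$, and so that $M=\{\re z_m\ge0\}$ in those which
meet $\partial M$. A function $f$ is \emph{$\Omega$-psh} if $f+\psi$ is
plurisubharmonic in each chart. Unless more is said, $C$ denotes constants which
depend only on $(M,\Omega)$ and these choices.

Let $\cF$ be the set of upper semicontinuous functions on $M$ which are
$\Omega$-psh in the interior and are $\le0$ on $\partial M$. Our candidate is the
envelope
\[
v=\sup\{f:\ f\in\cF\}.
\]

\begin{lem}\label{l:env}
We have $v\in\cF$ and $0\le v\le C\operatorname{dist}(\cdot,\partial M)$. Moreover,
let $U$ be an open subset of the interior of $M$, and let $f$ be upper
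semicontinuous on $\overline U$ and $\Omega$-psh in $U$. If $f\le v$ on
$\partial U$, then $f\le v$ in $U$.
\end{lem}

\pf{Proof} Since $0\in\cF$, we have $v\ge0$. Let $h=-B'\Psi$, with $B'$ so large
that $\Omega+\ddb h\le0$ on every slice $\{x\}\times\bR$. The maximum principle on
these slices gives $f\le h$ for all $f\in\cF$. So the upper semicontinuous
regularization of $v$ is at most $h$. It therefore belongs to $\cF$, and equals $v$.
For the last statement, the function equal to $\max(f,v)$ in $U$ and to $v$
elsewhere belongs to $\cF$. \QED

\begin{defi}
For a triple $(x,x_+,x_-)$ of nearby points, let $\xi_\pm=\exp_x^{-1}x_\pm$, where
$\exp$ is the exponential map of $\Omega$. Its \emph{size} is
\begin{equation}\label{e:rho}
\rho=\left(|\xi_+-\xi_-|_x^4+|\xi_++\xi_-|_x^2\right)^{1/2}.
\end{equation}
The \emph{second difference} of a function $f$ on the triple is
$\delta f=\frac12\big(f(x_+)+f(x_-)\big)-f(x)$.
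\end{defi}

If $\rho\le1$ then $|\xi_\pm|_x\le\sqrt\rho$. So for small $\epsilon$ the triples in
$M$ with $\rho\le\epsilon$ form a compact set, and each of them lies in one of our
subcharts. There we can write uniquely
\[
x_\pm=x\pm a+b,\qquad a,b\in\mathbb C^m,\qquad\text{and we put}\quad
r=(|a|^4+|b|^2)^{1/4}.
\]
Keeping $a$ and $b$ fixed, we place the triple in the holomorphic family
\begin{equation}\label{e:fam}
x_\pm(x,\lambda)=x\pm e^\lambda a+e^{2\lambda}b,\qquad
\lambda\in\mathbb C,\ |\lambda|\le1 ,
\end{equation}
where $x$ ranges over the subchart. The next lemma is all we need to know about the
geometry of $M$.

\begin{lem}\label{l:scale}
For all sufficiently small $r>0$, along the family (\ref{e:fam}),
\[
\log\rho=2\log r+2\re\lambda+\sigma(x)+r\,\beta(x,\lambda).
\]
The functions $\sigma$, $\beta$ and $r^{-2}\delta\psi$ are bounded in $C^2$ as
functions of $(x,\lambda)$, uniformly in $a$ and $b$. In particular
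$C^{-1}r^2\le\rho\le Cr^2$.
\end{lem}

\pf{Proof} Write $a=r\hat a$ and $b=r^2\hat b$, so that $(\hat a,\hat b)$ lies in
the compact set $|\hat a|^4+|\hat b|^2=1$. Treat $r$ as an independent real variable.
At $r=0$ the three points coincide, and changing the sign of $r$ exchanges $x_+$ and
$x_-$. Hence
\[
\frac{\xi_+-\xi_-}{r},\qquad\frac{\xi_++\xi_-}{r^2},\qquad\frac{\delta\psi}{r^2}
\]
are smooth in $(x,\lambda,\hat a,\hat b,r)$ across $r=0$. The geodesic equation gives
$\exp_x^{-1}(x+c)=c+\frac12\Gamma_x(c,c)+O(|c|^3)$, and the Christoffel symbol
$\Gamma_x$ is complex bilinear because $\Omega$ is K\"ahler. So at $r=0$ the first
two quotients equal
\[
2e^\lambda\hat a\qquad\text{and}\qquad
e^{2\lambda}\big(2\hat b+\Gamma_x(\hat a,\hat a)\big).
\]
These never vanish together. Thus $\log(\rho/r^2)$ is smooth in all the variables
for small $|r|$. At $r=0$ it equals $2\re\lambda$ plus a function $\sigma$
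independent of $\lambda$. Taylor's formula in $r$ and compactness finish the proof.
\QED

We say that a class of triples in $M$ is \emph{good} if there are constants
$C,\epsilon>0$ such that
\[
\delta v\le C\rho\qquad\text{for every triple in the class with }\rho\le\epsilon .
\]
A triple \emph{meets the boundary} if at least one of its points lies in
$\partial M$. The existence theorem rests on two statements.

\begin{theo}\label{t:bdry}
If $v$ is Lipschitz, then the class of triples which meet the boundary is good.
\end{theo}

\begin{theo}\label{t:three}
Let $\cT$ be either the class of all triples or the class of triples with
$x_+=x_-$. If the triples in $\cT$ which meet the boundary form a good class, then
$\cT$ is good.
\end{theo}

They are proved in subsections 3.1 and 3.2, independently of each other.

\begin{theo}\label{t:main}
The function $\varphi=\underline\varphi+v$ has Lipschitz first derivatives on $M$, up
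to the boundary. It solves (\ref{e:D}), the equation holding almost everywhere. In
particular, any $\varphi_0,\varphi_1\in\cH$ are joined by a weak geodesic
$\varphi\in C^{1,1}(V\times[0,1])$ with
\[
0\le\omega_0+\ddb\varphi\le C\,(\omega_0+i\,dw\wedge d\overline w).
\]
\end{theo}

\pf{Proof} For a triple $(x,y,y)$ we have $\delta v=v(y)-v(x)$ and
$\rho=2\operatorname{dist}(x,y)$. By Lemma \ref{l:env}, such triples form a good
class when $x$ or $y$ is required to lie in $\partial M$. So Theorem \ref{t:three}
shows that $v$ is Lipschitz. Now Theorem \ref{t:bdry} and a second use of Theorem
\ref{t:three} show that the class of all triples is good. Taking $b=0$ we obtain
\[
v(x+a)+v(x-a)-2v(x)\le C|a|^2
\]
for small $a$ in each subchart. Hence $D^2v(a,a)\le C|a|^2$ in the sense of
distributions. Since $v$ is $\Omega$-psh, we also have
$D^2v(a,a)+D^2v(ia,ia)\ge-C|a|^2$. Together these bound $D^2v$ from both sides,
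uniformly in the interior of $M$. Thus $v\in C^{1,1}(M)$.

By Rademacher's theorem, $v$ has a second order Taylor polynomial $P$ at almost every
point. Suppose that $\Omega+\ddb P>0$ at such an interior point, which we take as the
origin. Fix a small $\eta>0$. For small enough $s$, the function
$P-2\eta|z|^2+\eta s^2$ is $\Omega$-psh in $\{|z|<s\}$ and is at most $v$ on
$\{|z|=s\}$. It exceeds $v$ at the origin, contrary to Lemma \ref{l:env}. So the
non-negative form $\Omega+\ddb v$ is degenerate almost everywhere.

In the geodesic case $\Omega$ is invariant under rotations of the cylinder. So is
$v$, by its definition. \QED

For $C^{1,1}$ functions the Monge--Amp\`ere measure of \cite{BT} is the one computed
almost everywhere. So $\varphi$ is also a solution in that sense.

\subsection{The estimate at the boundary}

\pf{Proof of Theorem \ref{t:bdry}} In a boundary chart we use real coordinates
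$p=(p',t)$, with $t=\re z_m$ and $p'\in\mathbb R^{2m-1}$. Translate any given boundary
point to the origin. After a fixed rescaling, the chart contains
$\{|p'|\le2,\ 0\le t\le1\}$. Let $L$ be a Lipschitz constant of $v$ in these
coordinates; in this proof the constants may depend on $L$. For $0<T\le1$ put
\[
Q_T=\{|p'|\le1,\ 0\le t\le T\}.
\]
Recall that $0\le v\le Ct$.

\medskip
{\it Step 1: tangential differences.} We claim that
\begin{equation}\label{e:tang}
|v(p',t)-v(0,t)|\le Ct\,|p'|\qquad\text{in }Q_1 .
\end{equation}
Let $\tau=(\tau',0)$ with $|\tau|\le1$. Translation by $\tau$ changes $\Omega$ by
$O(|\tau|)$. So for a large constant $C$ the function
\[
f(p)=\frac{v(p+\tau)-L|\tau|\,|p|^2}{1+C|\tau|}
\]
is $\Omega$-psh inside $Q_1$. Its numerator is at most $v(p)$ on $\partial Q_1$: on
$\{t=0\}$ it is non-positive, and elsewhere on $\partial Q_1$ we have $|p|\ge1$. As
$v\ge0$, it follows that $f\le v$ on $\partial Q_1$. By Lemma \ref{l:env}, $f\le v$
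in $Q_1$. At $p=(0,t)$ this reads
\[
v(\tau',t)-v(0,t)\le C|\tau|\,v(0,t)+L|\tau|\,t^2\le Ct\,|\tau| .
\]
Exchanging the roles of the boundary points $0$ and $\tau$ gives (\ref{e:tang}).

\medskip
{\it Step 2: $v$ is linear up to a quadratic error.} Let $\alpha=v(0,T)/T$, so that
$0\le\alpha\le C$. Fix $c>0$ with $c\,\ddb|p'|^2\le\Omega$. On $\partial Q_T$ we have
\[
|v-\alpha t|\le CT|p'|\le c|p'|^2+C'T^2 .
\]
Indeed, the left side vanishes on $\{t=0\}$, it is controlled by (\ref{e:tang}) on
$\{t=T\}$, and it is at most $CT$ on $\{|p'|=1\}$.

Since $t$ is pluriharmonic, $\alpha t-c|p'|^2-C'T^2$ is $\Omega$-psh. By Lemma
\ref{l:env} it lies below $v$ in $Q_T$. In the other direction, for a large constant
$C''$ the function $v-\alpha t-c|p'|^2+C''t^2$ is subharmonic in the variable $z_m$.
It is at most $(C'+C'')T^2$ on $\partial Q_T$, and hence in $Q_T$. Therefore
\begin{equation}\label{e:lin}
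|v-\alpha t|\le C\,(|p'|^2+T^2)\qquad\text{in }Q_T .
\end{equation}

Now take a small non-constant triple which meets the boundary, and put the origin at
one of its boundary points. All three points lie within distance $2r$ of the origin.
By (\ref{e:lin}) with $T=2r$, and by Lemma \ref{l:scale},
\[
\delta v\le\alpha\,\delta t+Cr^2=\alpha\re b_m+Cr^2\le Cr^2\le C\rho .
\]
\QED

\subsection{The three-point maximum principle}

We say that $q$ \emph{touches $f$ from above} at $x_0$ if $q\ge f$ near $x_0$ and
$q(x_0)=f(x_0)$. The following criterion is well known (see \cite{EGZ}).

\begin{lem}\label{l:test}
A bounded upper semicontinuous function $f$ is $\Omega$-psh if and only if
$\Omega+\ddb q\ge0$ at $x_0$ whenever a smooth function $q$ touches $f$ from above at
a point $x_0$.
\end{lem}

\pf{Proof} Adding $\psi$, we may replace $\Omega$ by $0$. Necessity follows from the
sub-mean value inequality. Conversely, suppose that $f$ is not subharmonic on some
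complex line, say $\{z'=0\}$, where $z'=(z_2,\dots,z_m)$. Then there are a disc in
this line and a harmonic polynomial $P(z_1)$ such that $f-P$ is $\le0$ on the boundary
circle and positive somewhere inside. For small $\eta>0$ and then large $N$, the
function $f-P+\eta|z_1|^2-N|z'|^2$ attains its maximum over a closed polydisc at an
interior point. There $q=P-\eta|z_1|^2+N|z'|^2+{\rm const}$ touches $f$ from above,
and $q_{1\bar1}<0$. \QED

\pf{Proof of Theorem \ref{t:three}} Let $\Lambda=\max v$ and
\[
g(s)=As-s^2,\qquad\text{where }A\ge2\Lambda+1 .
\]
On $[0,\Lambda]$ we have $g\ge0$ and $A-2\Lambda\le g'\le A$. We shall fix first $A$,
then a small $\epsilon$, and then a large $K\ge\max(1,\Lambda/\epsilon)$. Let
$\cT_\epsilon$ be the compact set of triples in $\cT$ with $\rho\le\epsilon$. By
hypothesis, we may assume that $\delta v\le K\rho$ for the triples in $\cT_\epsilon$
which meet the boundary.

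For $x\in M$, let $W(x)$ be the least $s\in[0,\Lambda]$ such that
\begin{equation}\label{e:W}
\tfrac12\big(v(x_+)+v(x_-)\big)\le s+K\rho\,e^{g(s)}\qquad
\text{for all }(x,x_+,x_-)\in\cT_\epsilon .
\end{equation}
The value $s=\Lambda$ is allowed, and the right side is strictly increasing in $s$.
The constant triple shows that $W\ge v$. We will prove that $W\in\cF$. Then $W=v$, and
(\ref{e:W}) gives $\delta v\le Ke^{g(\Lambda)}\rho$ on $\cT_\epsilon$, as required.

\medskip
{\it Step 1: extremal triples.} Let $0<s\le\Lambda$. As $\cT_\epsilon$ is compact and
$v$ is upper semicontinuous, $W(x)\ge s$ holds exactly when some
$(x,x_+,x_-)\in\cT_\epsilon$ satisfies
\[
\tfrac12\big(v(x_+)+v(x_-)\big)\ge s+K\rho\,e^{g(s)} .
\]
For the same reasons this is a closed condition on $x$. So $W$ is upper
semicontinuous. Also, if $W(x)>v(x)$, then some triple gives equality in (\ref{e:W})
with $s=W(x)$. For this \emph{extremal triple} we have $\delta v>K\rho$. Consequently
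it has $0<\rho<\Lambda/K\le\epsilon$, and it does not meet the boundary. In particular
$W=v=0$ on $\partial M$.

\medskip
{\it Step 2: moving an extremal triple.} Let a smooth $q$ touch $W$ from above at an
interior point $x_0$. By Lemma \ref{l:test}, it remains to show that
$\Omega+\ddb q\ge0$ at $x_0$. If $W(x_0)=v(x_0)$, then $q$ also touches $v$ from
above, and we are done. So assume $W(x_0)>v(x_0)$, and let $x_0\pm a+b$ be the other
two points of an extremal triple. Suppose, for a contradiction, that some
$e\in\mathbb C^m$ satisfies
\[
\psi_{e\bar e}=1,\qquad q_{e\bar e}<-1\qquad\text{at }x_0 .
\]
In the family (\ref{e:fam}), set
\[
x=x_0+\zeta e,\qquad\lambda=\mu\zeta ,
\]
where $\zeta$ is a small complex variable and $\mu\in\mathbb C$ will be chosen below.
The condition $x_+=x_-$ means $a=0$, so it is preserved. By Step 1, the moving triple
stays in $\cT_\epsilon$ and in the interior of $M$ for small $\zeta$. Since $q\ge W$,
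and $g$ is increasing on a neighborhood of $[0,\Lambda]$, inequality (\ref{e:W}) holds
with $s=q(x)$. Put $G=\log\rho+g(q(x))$, and add $\frac12(\psi(x_+)+\psi(x_-))$ to
both sides:
\[
\tfrac12\big((v+\psi)(x_+)+(v+\psi)(x_-)\big)\le(\psi+q)(x)+\delta\psi+Ke^{G}.
\]
Equality holds at $\zeta=0$. The left side is subharmonic in $\zeta$, and the right
side is smooth. So $\cL=\partial_\zeta\partial_{\bar\zeta}|_{\zeta=0}$ is non-negative
on the right side. As $\cL(\psi+q)<0$, we find that at $\zeta=0$
\begin{equation}\label{e:key}
0<\frac{\cL\,\delta\psi}{Ke^G}+\cL G+|G_\zeta|^2 .
\end{equation}

\medskip
{\it Step 3: the choice of $\mu$.} In this step the constants $C$ and $C_0$ come from
Lemma \ref{l:scale}. They do not depend on $A$, $\epsilon$, $K$, $\mu$ or $q$. That
lemma gives $r\le C\sqrt\epsilon$ and, at $\zeta=0$,
\[
G_\zeta=(1+r\beta_\lambda)\,\mu+(\sigma+r\beta)_e+g'q_e .
\]
For small $\epsilon$ we have $|r\beta_\lambda|\le\frac12$. So we can choose $\mu$ to
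make $G_\zeta=0$, and then
\[
|\mu|^2\le C\,(1+A^2|q_e|^2).
\]
Next, $\re\lambda$ is harmonic in $\zeta$, while $g''=-2$ and $q_{e\bar e}<-1$. Hence
\[
\cL G=\cL(\sigma+r\beta)+g'q_{e\bar e}-2|q_e|^2
\le C+Cr|\mu|^2-(A-2\Lambda)-2|q_e|^2 .
\]
Finally $\cL\,\delta\psi\le C\rho\,(1+|\mu|^2)$ and $e^G\ge\rho$. Substituting in
(\ref{e:key}), we get
\[
0<C_0-(A-2\Lambda)-2|q_e|^2+C_0\big(\sqrt\epsilon+K^{-1}\big)\big(1+A^2|q_e|^2\big).
\]
Take $A=2\Lambda+C_0+1$, and then $\epsilon$ and $K$ with
$C_0(\sqrt\epsilon+K^{-1})A^2\le1$. The right side is now at most $-|q_e|^2$. This
contradiction shows that $W\in\cF$. \QED

The proof of Theorem \ref{t:main} is complete.

\section{Uniqueness of the weak solution}

By construction, $\varphi=\underline\varphi+v$ is the largest $\omega_0$-psh function
with boundary values at most $\varphi_b$. So it does not depend on the choice of
$\underline\varphi$. To compare it with other solutions we use Bony's maximum
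principle \cite{Bony}: if a $C^{1,1}$ function $f$ has an interior local maximum, then
for each $\eta>0$ we have $D^2f\le\eta I$ on a set of positive measure near that
point.

\begin{theo}\label{t:uniq}
Let $\tilde v\in C^{1,1}(M)$ be $\Omega$-psh and vanish on $\partial M$. Suppose that
$(\Omega+\ddb\tilde v)^m\le\epsilon^m\Omega^m$ almost everywhere, where
$0\le\epsilon<1$. Then $(1-\epsilon)v\le\tilde v\le v$.
\end{theo}

\pf{Proof} We have $\tilde v\le v$ because $\tilde v\in\cF$. Let $\epsilon<\theta<1$,
and suppose that $(1-\theta)v-\tilde v$ is positive somewhere. Then it has an interior
maximum. So for $0<\eta<\theta-\epsilon$, on a set of positive measure,
\[
\Omega+\ddb\tilde v\ge\Omega+(1-\theta)\,\ddb v-\eta\,\Omega\ge(\theta-\eta)\,\Omega .
\]
This contradicts the hypothesis. Now let $\theta$ decrease to $\epsilon$. \QED

\begin{cor}
Problem (\ref{e:D}) has exactly one $C^{1,1}$ solution. Any uniform limit of smooth
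$\omega_0$-psh functions with boundary values $\varphi_b$, whose Monge--Amp\`ere
densities tend uniformly to zero, equals this solution. In particular, it is the
solution constructed in \cite{Ch}.
\end{cor}

\section{The distance function}

We now show that the metric properties of $\cH$ follow from Theorem \ref{t:main}
without $\epsilon$-approximate geodesics. The first variation formula and the lower
bound for $d$ are those of Donaldson \cite{Do} and Chen \cite{Ch}. The direct proof
that the speed is constant follows Berndtsson \cite{Bt}.

\begin{defi}
A \emph{subgeodesic} is a function $u\in C^{1,1}(V\times[0,1])$ such that
$\omega_0+\ddb u\ge0$ on $V\times[0,1]\times S^1$.
\end{defi}

A subgeodesic is convex in $t$. By (\ref{e:SD}) it has $Q(u)\ge0$ almost everywhere,
with equality for the geodesics of Theorem \ref{t:main}.

\begin{lem}\label{l:approx}
Every subgeodesic $u$ is the $C^1$ limit of smooth paths $u^j$ in $\cH$ whose second
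derivatives are uniformly bounded and converge almost everywhere to those of $u$.
\end{lem}

\pf{Proof} Replace $t$ by $\epsilon+(1-2\epsilon)t$, so that $u$ is defined beyond the
ends of the interval. Mollify in charts at a scale smaller than $\epsilon$, and patch
with a partition of unity on $V$. A suitable sequence $\epsilon\to0$ gives the stated
convergence. The local regularizations converge to $u$ in $C^1$. So the terms of
$\ddb u^j_t$ which contain derivatives of the partition of unity add up to $o(1)$,
uniformly. Hence $\omega_{u^j_t}\ge-\epsilon_j\omega_0$ for some positive
$\epsilon_j\to0$. Finally, divide $u^j$ by $1+2\epsilon_j$. \QED

\begin{lem}\label{l:var}
Let $u,\tilde u$ be subgeodesics, $\eta=\tilde u-u$ and $u^\theta=u+\theta\eta$. Then
for $k=1,2$ and $0\le t_1\le t_2\le1$,
\begin{equation}\label{e:mom}
\Big[\int_V\dot u^k\,d\mu_u\Big]_{t=t_1}^{t=t_2}
=k\int_{t_1}^{t_2}\!\!\int_V\dot u^{k-1}Q(u)\,dt ,
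\end{equation}
and
\begin{equation}\label{e:var}
\cE(\tilde u)-\cE(u)=2\int_0^1\left(
\Big[\int_V\eta\,\dot u^\theta\,d\mu_{u^\theta}\Big]_{t=0}^{t=1}
-\int_0^1\!\!\int_V\eta\,Q(u^\theta)\,dt\right)d\theta .
\end{equation}
\end{lem}

\pf{Proof} First let all functions be smooth. For a function $\chi$ on $V\times[0,1]$
put
\[
D\chi=\dot\chi\,d\mu_u-\tfrac1{(n-1)!}\,
i\partial\chi\wedge\overline\partial\dot u\wedge\omega_u^{n-1}.
\]
The operator $D$ obeys the Leibniz rule, and $D\dot u=Q(u)$. Integration by parts on
$V$ gives
\[
\frac d{dt}\int_V\chi\,d\mu_u=\int_VD\chi,\qquad
\frac d{d\theta}\Big|_{\theta=0}\cE(u^\theta)=2\int_0^1\!\!\int_V\dot u\,D\eta\,dt .
\]
Taking $\chi=\dot u^k$ gives (\ref{e:mom}). Taking $\chi=\eta\dot u$, and then
replacing $u$ by $u^\theta$, gives (\ref{e:var}).

In general, apply this to the approximations of Lemma \ref{l:approx}. The integrals
over $V\times[t_1,t_2]$ converge by dominated convergence. The integrals at a fixed
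time converge because $\dot u^j\to\dot u$ uniformly, and because Monge--Amp\`ere
measures converge weakly under uniform convergence of their potentials \cite{BT}. \QED

\begin{theo}\label{t:metric}
Let $u$ be the geodesic from $\varphi_0$ to $\varphi_1$. Then
$d(\varphi_0,\varphi_1)=\|\dot u_t\|_{u_t}$ for every $t\in[0,1]$, so the length of
$u$ is the infimum of the lengths of all paths. Moreover
\begin{equation}\label{e:low}
d(\varphi_0,\varphi_1)^2\ge\max\left(
\int_{\varphi_1>\varphi_0}(\varphi_1-\varphi_0)^2d\mu_{\varphi_1},\
\int_{\varphi_1<\varphi_0}(\varphi_1-\varphi_0)^2d\mu_{\varphi_0}\right).
\end{equation}
In particular $(\cH,d)$ is a metric space. The function $d(\varphi_0,\cdot)^2$ is
$C^1$ along every smooth curve in $\cH$.
\end{theo}

\pf{Proof} By (\ref{e:mom}) with $k=2$, the number $\|\dot u_t\|^2_{u_t}$ is
independent of $t$, and so equals $\cE(u)$. The paths $u^j$ of Lemma \ref{l:approx}
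have length at most $\cE(u^j)^{1/2}$, which tends to $\cE(u)^{1/2}$. Their end points
converge uniformly to $\varphi_0$ and $\varphi_1$, so they can be joined to these by
straight segments whose lengths tend to zero. Hence
$d(\varphi_0,\varphi_1)\le\cE(u)^{1/2}$.

For the converse, let $\gamma_s$, $0\le s\le1$, be a smooth curve in $\cH$. Let
$u(s)=\underline\varphi(s)+v(s)$ be the geodesic from $\varphi_0$ to $\gamma_s$, with
the same constant $B$ for all $s$, and put $E(s)=\cE(u(s))$. Constants may now depend
on $\varphi_0$ and on the curve. The K\"ahler forms $\Omega(s)$ satisfy
$\Omega(s')\le(1+C|s'-s|)\,\Omega(s)$. So the definition of the envelope gives
\[
v(s')\le(1+C|s'-s|)\,v(s).
\]
By symmetry and Lemma \ref{l:env}, $|v(s')-v(s)|\le C|s'-s|\,t(1-t)$. Thus
$\eta=u(s')-u(s)$ is $O(|s'-s|)$ everywhere, and so is $\dot\eta$ at $t=0$ and $t=1$.

Apply Lemma \ref{l:var} to $u(s)$ and $u(s')$. By (\ref{e:mom}) with $k=1$, the total
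mass of the non-negative measure $Q(u^\theta)\,dt$ is
$[\int_V\dot u^\theta d\mu_{u^\theta}]_{t=0}^{t=1}$. This vanishes at $\theta=0$, so it
is $O(|s'-s|)$ for all $\theta\in[0,1]$. Since $\eta=0$ at $t=0$ and
$\eta=\gamma_{s'}-\gamma_s$ at $t=1$, formula (\ref{e:var}) becomes
\[
E(s')-E(s)=2(s'-s)\int_V\partial_s\gamma_s\;\dot u(s)\big|_{t=1}\,d\mu_{\gamma_s}
+O(|s'-s|^2).
\]
The integral is continuous in $s$, so $E$ is $C^1$. The Cauchy--Schwarz inequality
gives $|E'|\le2\sqrt E\,\|\partial_s\gamma_s\|_{\gamma_s}$. Therefore
$\sqrt{E(1)}-\sqrt{E(0)}$ is at most the length of $\gamma$. Apply this to the
successive pieces of any path from $\varphi_0$ to $\varphi_1$. The geodesic from
$\varphi_0$ to itself is constant and has energy zero, so we obtain
$\cE(u)^{1/2}\le d(\varphi_0,\varphi_1)$. Hence $d(\varphi_0,\varphi_1)^2=\cE(u)$, and
the last assertion of the theorem follows as well.

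Finally, convexity in $t$ gives $\dot u_0\le\varphi_1-\varphi_0\le\dot u_1$. Evaluating
the speed at $t=1$ and at $t=0$ yields (\ref{e:low}). So $d(\varphi_0,\varphi_1)>0$
when $\varphi_0\ne\varphi_1$. Symmetry and the triangle inequality hold because $d$ is
an infimum of lengths. \QED

\begin{rem}
By the Cauchy--Schwarz inequality, (\ref{e:low}) implies the lower bound for the energy
of a path which Donaldson conjectured in \cite{Do}.
\end{rem}

\end{document}
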